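\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{oss}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\boldsymbol e}
\newcommand{\one}{\boldsymbol 1}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Ap\'ery's theorem for curve singularities\\ of arbitrary embedding dimension}
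\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a plane curve singularity, the $j$-th level of the Ap\'ery set of the value semigroup is the $j$-th level for the blow-up, shifted by $j$ times the multiplicity vector. We extend this theorem to every embedding dimension. The levels are shifted by the micro-invariants of the curve if and only if the exceptional fibre satisfies a uniform position condition, which is automatic in the plane. For all curves we prove inequalities with an optimal upper shift, and for all algebroid curves we give a finite criterion for the levels to be shifted by any prescribed integers. The proofs rest on a formula expressing the level of an element as a length.
\end{abstract}

\noindent\emph{Mathematics Subject Classification 2020:} 14H20, 13H15, 13A30, 20M14

\section{Introduction}

Let $\OO$ be the local ring of a reduced curve singularity with $d$ branches. The orders of its non-zerodivisors along the branches form the value semigroup $S\subseteq\N^d$. The least nonzero element $\e=(e_1,\dots,e_d)$ of $S$ lists the multiplicities of the branches, and $N=e_1+\dots+e_d$ is the multiplicity of $\OO$. The semigroup is recovered from its Ap\'ery set $A=S\setminus(\e+S)$. Since the singularity is resolved by blowing up, one would like to compare $A$ with $A'=S'\setminus(\e+S')$, where $S'$ is the value semigroup of the blow-up $\BB$.

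For a plane branch this was done by Ap\'ery \cite{Ap}. When $d>1$ the sets $A$ and $A'$ are infinite, but they split canonically into levels $A_0,\dots,A_{N-1}$ and $A'_0,\dots,A'_{N-1}$ \cite{DGM,GMM,GMM2}. Ap\'ery's theorem then reads
\begin{equation}\label{plane}
A_j=A'_j+j\e\qquad(0\le j<N).
\end{equation}
Barucci, D'Anna and Fr\"oberg \cite{BDF2} proved it for plane curves with two branches and local blow-up. D'Anna, Delgado, Guerrieri, Maugeri and Micale \cite[Theorems 2.5 and 4.15]{DDGMM} proved it for all plane algebroid curves, and their theorem is our starting point. These proofs describe the $j$-th level through monic polynomials of degree $j$ in one element of the ring, so they depend on the embedding dimension being two.

In higher embedding dimension, Elias \cite{El} introduced the micro-invariants $a_0\le\dots\le a_{N-1}$ of an algebroid curve. They are defined by $\BB/\OO\cong\bigoplus_jK[[x]]/(x^{a_j})$, where $x$ has value $\e$, and for a plane curve $a_j=j$. For one branch, their relations with the Ap\'ery set and with the tangent cone are studied in \cite{BF,CZ}. For ordinary singularities, it is known that the conductor can be computed from the Hilbert function when the tangent lines are in suitably general position \cite{Or,GKR}. In the present language, this concerns the last level only.

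\medskip
In this paper we remove the hypothesis that the curve is plane. Our main result (Theorem \ref{main}) is that
\begin{equation}\label{space}
A_j=A'_j+a_j\e\qquad(0\le j<N)
\end{equation}
holds \emph{if and only if} the curve is \emph{uniform}. When the tangent cone is Cohen--Macaulay, this means the following: each subscheme $Z$ cut on the projectivized tangent cone $X$ by a valuation ideal of $\BB$ has Hilbert function $\min\{H_X,\deg Z\}$. Every subscheme of a line has this property, which gives (\ref{plane}). Other uniform curves are those of maximal embedding dimension, the Gorenstein curves of embedding dimension $N-1$ and, in characteristic zero, the general curve in any affine space having the same blow-up and exceptional fibre as a given plane curve. Theorem \ref{main} needs neither completeness nor a coefficient field, and it applies to any pair of nested fractional ideals.

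For curves that need not be uniform we obtain the following.
\begin{enumerate}
\item If the embedding dimension is $\nu$ and $\kappa_j=\min\{j,N-\nu+1\}$, then $A'_j+\kappa_j\e\subseteq S$, and each element of $A_j$ lies below an element of $A'_j+\kappa_j\e$. The shifts $\kappa_j$ are optimal for every $\e$ and $\nu$. In particular (\ref{plane}) characterizes plane curves (Theorem \ref{all}).
\item The value semigroup of an algebroid curve is equivalent to a table of $\prod_i(e_i+1)$ colengths. Comparing the tables of $\OO$ and $\BB$ decides whether $A_j=A'_j+b_j\e$ for all $j$, for any integers $b_j$ (Theorem \ref{table}). In characteristic zero, Hilbert coefficients give the exact effect of the blow-up (Corollary \ref{tame}).
\item No formula involving only the blow-up and the tangent cone can give $S$ for all curves (Example \ref{no}).
\end{enumerate}

The paper is organized as follows. Section 2 contains the definitions. In Section 3 we replace the recursive definition of the levels by a closed formula (Theorem \ref{levels}), which takes over the role played by the degree of a polynomial in the plane case. Section 4 contains the main theorem, the bounds valid for all curves, and the classes of uniform curves. Section 5 treats arbitrary shifts and ends with two examples.

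\section{Preliminaries on curves and their values}

We order $\Z^d$ componentwise, and write $\alpha\ll\beta$ if $\alpha_i<\beta_i$ for all $i$. The unit vectors are $u_1,\dots,u_d$ and their sum is $\one$. We put $|\alpha|=\sum_i\alpha_i$ and $\supp\alpha=\{i:\alpha_i\ne0\}$. A subset $F\subseteq\Z^d$ which is bounded below is \emph{good} if it satisfies the axioms of \cite{BDF}:
\begin{itemize}
\item[(G1)] $F$ is closed under componentwise minimum.
\item[(G2)] If $\alpha\neq\beta$ are in $F$ and $\alpha_i=\beta_i$, some $\gamma\in F$ has $\gamma_i>\alpha_i$ and $\gamma_h\ge\min\{\alpha_h,\beta_h\}$ for all $h$, with equality whenever $\alpha_h\ne\beta_h$.
\item[(G3)] $F$ contains a translate of $\N^d$.
\end{itemize}
For $\alpha\in\Z^d$, put $\chi^F_i(\alpha)=1$ if some $\beta\in F$ satisfies $\beta\ge\alpha$ and $\beta_i=\alpha_i$, and $\chi_i^F(\alpha)=0$ otherwise. By (G1),
\begin{equation}\label{member}
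\alpha\in F\iff\chi_i^F(\alpha)=1\text{ for all }i.
\end{equation}

\begin{definition}
For $\Omega\subseteq\Z^d$, let $\Max\Omega$ be the set of $\alpha\in\Omega$ for which no $\beta\in\Omega$ satisfies $\alpha\ll\beta$. Call $\alpha\in\Max\Omega$ a \emph{complete infimum} if there are $r\ge2$ elements $\beta^1,\dots,\beta^r>\alpha$ of $\Max\Omega$ such that the sets $\supp(\beta^h-\alpha)$ partition $\{1,\dots,d\}$. Let $\Top\Omega$ consist of the other elements of $\Max\Omega$.

Let $E\subsetneq F$ be good sets and $A=F\setminus E$. Remove $\Top A$ from $A$, and repeat this operation on what is left until nothing remains. The sets removed, numbered from $0$ in reverse order, are the \emph{levels} $A_0,A_1,\dots$ of $A$.
\end{definition}

This is \cite[Definition 2.1]{DDGMM}, with complete infima rewritten in terms of supports.

By a \emph{curve} we mean a reduced one-dimensional Noetherian local ring $(\OO,\m)$ with infinite residue field $K$, whose normalization $\overline\OO$ is finite over $\OO$ and has all its residue fields equal to $K$. It is \emph{algebroid} if it is a complete $K$-algebra and $K$ is algebraically closed. We write $\nu$ for the embedding dimension and $\len$ for length over $\OO$.

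The maximal ideals of $\overline\OO$ define valuations $v=(v_1,\dots,v_d)$ on the total ring of fractions $Q$. Fractional ideals are assumed to contain a non-zerodivisor. For such an ideal $M$, let $v(M)\subseteq\Z^d$ be the set of values of its non-zerodivisors, and let $M(\alpha)=\{f\in M:v(f)\ge\alpha\}$. We use two standard facts \cite{BDF,DA,KST}: the set $v(M)$ is good, and
\begin{equation}\label{step}
\len M(\alpha)/M(\alpha+u_i)=\chi_i^{v(M)}(\alpha).
\end{equation}
An element $x$ of value $\e=\min v(\m)$ generates a reduction of $\m$. Thus the blow-up is $\BB=\OO[\m/x]$, and we have $\m\BB=x\BB$ and $\m^n=x^n\BB$ for large $n$.

\section{Preliminary results on levels}

The function in the first lemma is a form of the distance function of \cite{DA}; see also \cite{De}. We include the short proof.

\begin{lemma}
For a good set $F$ there is a unique function $\ell_F:\Z^d\to\N$ which vanishes for $\alpha\le\min F$ and satisfies $\ell_F(\alpha+u_i)-\ell_F(\alpha)=\chi_i^F(\alpha)$.
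\end{lemma}

\begin{proof}
We must check that $\chi_i(\alpha)-\chi_i(\alpha+u_h)=\chi_h(\alpha)-\chi_h(\alpha+u_i)$ for $i\ne h$. Both sides are $0$ or $1$, so by symmetry we may assume that the left side is $1$. Then some $\beta\in F$ has $\beta\ge\alpha$ and $\beta_i=\alpha_i$, and every such $\beta$ has $\beta_h=\alpha_h$. So $\chi_h(\alpha)=1$. If some $\gamma\in F$ had $\gamma\ge\alpha+u_i$ and $\gamma_h=\alpha_h$, then (G2) for $\beta,\gamma$ at the index $h$ would give $\chi_i(\alpha+u_h)=1$. Hence $\chi_h(\alpha+u_i)=0$.
\end{proof}

Let $E\subsetneq F$ be good sets, $A=F\setminus E$ and $\lambda=\ell_F-\ell_E$. Each difference $\lambda(\alpha+u_i)-\lambda(\alpha)=\chi_i^F(\alpha)-\chi_i^E(\alpha)$ is $0$ or $1$. So $\lambda$ is nondecreasing, vanishes for small $\alpha$, and has a constant value $N$ for large $\alpha$. By (\ref{member}), for each $\alpha\in A$ there is an index $i$ with
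\begin{equation}\label{jump}
\chi_i^E(\alpha)=0\qquad\text{and}\qquad\lambda(\alpha+u_i)=\lambda(\alpha)+1.
\end{equation}
In particular $\lambda<N$ on $A$. Put $D_j=\{\alpha\in\Z^d:\lambda(\alpha)\le j\}$ for $0\le j<N$.

\begin{theorem}\label{levels}
The set $A$ has exactly $N$ levels, and
\[A_j=\{\alpha\in A:\lambda(\alpha)=j\}.\]
Moreover, $\gamma\in D_j$ if and only if $\gamma\le\beta$ for some $\beta\in A_j$.
\end{theorem}

\begin{proof}
For $\gamma\in\Z^d$, let $\gamma^+$ be the least element of $F$ above $\gamma$, which exists by (G1) and (G3). Along an increasing path from $\gamma$ to $\gamma^+$ the function $\ell_F$ is constant. Hence $\lambda(\gamma^+)=\lambda(\gamma)$. We first prove:
\begin{itemize}
\item[$(*)$] if $\gamma\in D_j$, there is $\beta\in A$ with $\beta\ge\gamma$ and $\lambda(\beta)=j$.
\end{itemize}
Going up from $\gamma$ by unit steps, we find $\theta\ge\gamma$ and $i$ with $\lambda(\theta)=j$ and $\lambda(\theta+u_i)=j+1$. Thus $\chi_i^F(\theta)=1$ and $\chi^E_i(\theta)=0$. The first equality shows that $\beta=\theta^+$ has $\beta_i=\theta_i$, and the second then shows that $\beta\notin E$. This proves $(*)$.

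It now suffices to show that, for $\Omega=A\cap D_j$, the set $\Top\Omega$ consists of the elements with $\lambda=j$. Let $\alpha\in\Omega$, and choose $i$ as in (\ref{jump}).

If $\lambda(\alpha)=j$, no element of $\Omega$ lies above $\alpha+u_i$. So $\alpha$ is in $\Max\Omega$ and is not a complete infimum.

Suppose that $\lambda(\alpha)<j$ and $\alpha\in\Max\Omega$. We show that $\alpha$ is a complete infimum. Put $\beta^h=(\alpha+u_h)^+$ and $G_h=\supp(\beta^h-\alpha)$, so that $h\in G_h$. For $p\ne h$, since $\alpha\in F$,
\[p\in G_h\iff\chi_p^F(\alpha+u_h)=0\iff\ell_F(\alpha+u_h+u_p)=\ell_F(\alpha)+1 .\]
The last condition is symmetric in $p$ and $h$. Therefore $p\in G_h$ implies $\beta^p\le\beta^h$ and $\beta^h\le\beta^p$, and the distinct sets $G_h$ partition $\{1,\dots,d\}$.

By $(*)$ there is $\beta\in\Omega$ with $\beta\ge\alpha+u_i$. The set $G=\supp(\beta-\alpha)$ contains $i$, and it is a proper subset of $\{1,\dots,d\}$ because $\alpha\in\Max\Omega$. It is a union of sets $G_h$, since $h\in G$ implies $\beta^h\le\beta$. For $h\notin G$ we thus have $\beta^h_i=\alpha_i$, so $\beta^h\notin E$. Also $\lambda(\beta^h)=\lambda(\alpha+u_h)\le j$, so $\beta^h\in\Omega$. Every element of $\Omega$ above $\alpha$ is in $\Max\Omega$. Hence $\beta$ and the distinct $\beta^h$ with $h\notin G$ exhibit $\alpha$ as a complete infimum.
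\end{proof}

From now on $E=\omega+F\subseteq F$ with $\omega\gg0$, so that $A$ is the Ap\'ery set of $F$ with respect to $\omega$. Then
\begin{equation}\label{sum}
\lambda(\alpha)=\ell_F(\alpha)-\ell_F(\alpha-\omega),\qquad\ell_F(\alpha)=\sum_{n\ge0}\lambda(\alpha-n\omega).
\end{equation}
In particular $N=|\omega|$, which recovers \cite[Theorem 4.4]{GMM}. If $F=v(M)$ and $\omega=v(x)$ with $x\in\m$, then $\ell_F(\alpha)=\len M/M(\alpha)$ by (\ref{step}). Hence the level function is
\begin{equation}\label{length}
\lambda_M(\alpha)=\len\frac{M}{xM+M(\alpha)}=\len\frac{M(\alpha-\omega)}{M(\alpha)}.
\end{equation}
The second expression shows that $M\subseteq M'$ implies $\lambda_M\le\lambda_{M'}$.

To compare two Ap\'ery sets we use the integers $m_j(\alpha)=\min\{n\in\Z:\alpha-n\omega\in D_j\}$. They are nondecreasing in $\alpha$ and satisfy $m_0\ge\dots\ge m_{N-1}$ and $m_j(\alpha+\omega)=m_j(\alpha)+1$. By definition and by (\ref{sum}),
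\begin{equation}\label{mj}
\lambda(\alpha)=\#\{j:m_j(\alpha)>0\},\qquad\ell_F(\alpha)=\sum_j\max\{m_j(\alpha),0\}.
\end{equation}
Applying the second formula at $\alpha+n\omega$ and $\alpha+u_i+n\omega$ for large $n$ gives $\sum_jm_j(\alpha+u_i)=\sum_jm_j(\alpha)+1$. So, from $\alpha$ to $\alpha+u_i$, exactly one $m_j$ changes, and it increases by one. Call its index $\pi_i(\alpha)$, and put $\pi(\alpha)=\max_i\pi_i(\alpha)$. These indices do not change when $\omega$ is added to $\alpha$.

\begin{lemma}\label{pi}
$A_j=\{\alpha\in\Z^d:\pi(\alpha)=j,\ m_j(\alpha)=0\}$.
\end{lemma}

\begin{proof}
Put $p=\pi(\alpha)$. By (\ref{mj}), $\chi_i^F(\alpha)=1$ if and only if $m_{\pi_i(\alpha)}(\alpha)\ge0$. So $\alpha\in F$ if and only if $m_p(\alpha)\ge0$, and $\alpha\in A$ if and only if $m_p(\alpha)=0$. In the latter case choose $i$ with $\pi_i(\alpha)=p$. For $j<p$ we have $m_j(\alpha)=m_j(\alpha+u_i)\ge m_p(\alpha+u_i)=1$. Hence $\lambda(\alpha)=p$, and Theorem \ref{levels} applies.
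\end{proof}

\begin{prop}\label{shift}
Let $F,F'$ be good sets stable under addition of $\omega$, and mark the objects attached to $F'$ with a prime. Let $b_0,\dots,b_{N-1}\in\Z$.
\begin{enumerate}
\item $A_j=A'_j+b_j\omega$ for all $j$ if and only if $D_j=D'_j+b_j\omega$ for all $j$.
\item If $A'_j+b_j\omega\subseteq F$ for all $j$, then $\ell_F(\alpha)\ge\sum_j\max\{m'_j(\alpha)-b_j,0\}$ for all $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The direct implication follows from the last assertion of Theorem \ref{levels}. Conversely, the condition on the $D_j$ gives $m_j=m'_j-b_j$. Then $\pi=\pi'$, and Lemma \ref{pi} applies.

(2) Call the right side $\ell^*(\alpha)$. Say that $i$ is \emph{active} at $\alpha$ if $m'_p(\alpha)\ge b_p$ for $p=\pi'_i(\alpha)$. Then $\ell^*(\alpha+u_i)-\ell^*(\alpha)$ is $1$ if $i$ is active, and $0$ otherwise. Both $\ell^*$ and $\ell_F$ vanish for small $\alpha$. So it is enough to prove that $\chi_i^F(\alpha)=1$ when $i$ is active at $\alpha$.

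Put $p=\pi'_i(\alpha)$, and suppose that $h$ is not active at $\alpha$. Then $\pi'_h(\alpha)\ne p$, so
\[m'_p(\alpha+u_h)=m'_p(\alpha)<m'_p(\alpha+u_i)\le m'_p(\alpha+u_h+u_i).\]
Thus $i$ is still active at $\alpha+u_h$. Replace $\alpha$ by $\alpha+u_h$ and repeat. The process stops: with $b=\max_jb_j$, an index $h$ is active whenever $\chi_h^{F'}(\alpha-b\omega)=1$, and by (G3) this holds once $\alpha_h$ exceeds a fixed bound.

We reach $\beta\ge\alpha$ with $\beta_i=\alpha_i$ at which all indices are active. For $j=\pi'(\beta)$ we have $m'_j(\beta)\ge b_j$. By Lemma \ref{pi}, $\beta\in A'_j+m'_j(\beta)\omega\subseteq F$.
\end{proof}

\section{Ap\'ery sets and blow-ups}

We first compare the levels for two arbitrary nested fractional ideals. We then specialize to a curve and its blow-up.

\subsection{Ap\'ery's theorem and uniform position}

\begin{setting}\label{set}
Let $\OO$ be a curve, $x\in\m$ a non-zerodivisor, $\omega=v(x)$ and $N=|\omega|$. Let $M\subseteq M'$ be fractional ideals. The symbols $A_j,D_j,\lambda$ refer to $v(M)$, and their primed versions to $v(M')$. For $n\in\Z$ put
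\[L_n=M'\cap x^{-n}M,\qquad J_n=x^nL_n=M\cap x^nM'.\]
The module $V=M'/xM'$ has length $N$. Let $V_n$ and $I_\alpha$ be the images of $L_n$ and $M'(\alpha)$ in $V$. The $V_n$ increase, vanish for $n<0$, and equal $V$ for large $n$. Since $L_n\cap xM'=xL_{n+1}$, we have $V_n\cong J_n/J_{n+1}$. By (\ref{length}), $\len V/I_\alpha=\lambda'(\alpha)$. Define
\[H(n)=\len V_n,\qquad H_\alpha(n)=\len\,(V_n+I_\alpha)/I_\alpha,\qquad a_j=\min\{n:H(n)>j\}\]
for $0\le j<N$. We call the pair $(M,M')$ \emph{uniform} if
\[H_\alpha(n)=\min\{H(n),\lambda'(\alpha)\}\qquad\text{for all }\alpha\in\Z^d,\ n\in\Z,\]
that is, if every map $V_n\to V/I_\alpha$ is injective or surjective. We call the curve uniform if $(\OO,\BB)$ is uniform for an element $x$ of value $\e$.
\end{setting}

\begin{oss}\label{geom}
In the algebroid case, choosing a $K[[x]]$-basis of $M'$ adapted to $M$ shows that $M'/M\cong\bigoplus_jK[[x]]/(x^{a_j})$. So for the pair $(\OO,\BB)$ the $a_j$ are the micro-invariants.

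For this pair, $\operatorname{Spec}V$ is the projectivized tangent cone $X\subseteq\mathbb P^{\nu-1}$, and the ideal $I_\alpha$ defines a subscheme $Z_\alpha$ of degree $\lambda'(\alpha)$. Suppose that $\gr_\m\OO$ is Cohen--Macaulay. If $f\in J_n$, then $x^rf\in\m^{n+r}$ for large $r$. The initial form of $x$ is a non-zerodivisor, so $f\in\m^n$. Thus $J_n=\m^n$, and $H$ and $H_\alpha$ are the Hilbert functions of $X$ and $Z_\alpha$. Uniformity is then the uniform position property of Harris \cite{Ha}, required for the subschemes $Z_\alpha$.
\end{oss}

\begin{theorem}\label{main}
In Setting \ref{set} the following are equivalent:
\begin{enumerate}
\item the pair $(M,M')$ is uniform;
\item $A_j=A'_j+a_j\omega$ for $0\le j<N$;
\item $A'_j+a_j\omega\subseteq v(M)$ for $0\le j<N$.
\end{enumerate}
\end{theorem}

The proof starts from two inequalities that hold for every pair.

\begin{prop}\label{ineq}
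For all $\alpha\in\Z^d$ and $n\in\Z$,
\[H_\alpha(n)\le\lambda(\alpha+n\omega)\le\lambda'(\alpha)+H(n-1)-H_\alpha(n-1).\]
\end{prop}

\begin{proof}
We have $\lambda(\alpha+n\omega)=\lambda_{x^{-n}M}(\alpha)$. Put $P=x^{-n}M+M'$. Since $L_n\subseteq x^{-n}M\subseteq P$,
\[\lambda_{L_n}(\alpha)\le\lambda(\alpha+n\omega)\le\lambda_P(\alpha).\]
The map $L_n\to V/I_\alpha$ kills $xL_n+L_n(\alpha)$, and its image has length $H_\alpha(n)$. By (\ref{length}), this gives the lower bound.

The kernel of $M'\to P/xP$ is $M'\cap(x^{1-n}M+xM')=L_{n-1}+xM'$. So the image of $M'(\alpha)$ in $P/xP$ is isomorphic to $(I_\alpha+V_{n-1})/V_{n-1}$, whose length is
\[N-\lambda'(\alpha)+H_\alpha(n-1)-H(n-1).\]
This image lies in the image of $P(\alpha)$, which has length $N-\lambda_P(\alpha)$. The upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. For a uniform pair, Proposition \ref{ineq} reads
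\[\min\{H(n),\lambda'(\alpha)\}\le\lambda(\alpha+n\omega)\le\max\{H(n-1),\lambda'(\alpha)\}.\]
Take $n=a_j$, so that $H(n-1)\le j<H(n)$. Then $\lambda(\alpha+a_j\omega)\le j$ if and only if $\lambda'(\alpha)\le j$. Thus $D_j=D'_j+a_j\omega$, and Proposition \ref{shift}(1) applies.

The implication $(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Apply Proposition \ref{shift}(2), and count the pairs $(j,n)$ with $a_j\le n<m'_j(\beta)$ according to $n$. This gives, for every $\beta$,
\begin{equation}\label{low}
\len M/M(\beta)\ge\sum_{n\ge0}\min\{H(n),\lambda'(\beta-n\omega)\}.
\end{equation}
On the other hand, for every $r\ge0$,
\begin{equation}\label{up}
\begin{split}
\len\frac M{M(\beta)}&=\len\frac M{J_r+M(\beta)}+\len\frac{L_r}{L_r(\beta-r\omega)}\\
&\le\len\frac M{J_r}+\len\frac{M'}{M'(\beta-r\omega)}=\sum_{0\le n<r}H(n)+\sum_{n\ge r}\lambda'(\beta-n\omega).
\end{split}
\end{equation}
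Equality in (\ref{up}) forces $M(\beta)\subseteq J_r$ and $L_r+M'(\beta-r\omega)=M'$.

Fix $\alpha$ and put $j=\lambda'(\alpha)$. If $j=N$, then $I_\alpha=0$ and there is nothing to prove. Otherwise let $r=a_j$, and let $\beta$ be $\alpha+(r-1)\omega$ or $\alpha+r\omega$. In both cases
\[H(n)\le j\le\lambda'(\beta-n\omega)\ \text{ for }n<r,\qquad\lambda'(\beta-n\omega)\le j<H(n)\ \text{ for }n\ge r.\]
So the right sides of (\ref{low}) and (\ref{up}) agree, and equality holds. The two choices of $\beta$ give
\[M(\alpha+(r-1)\omega)\subseteq x^rM'\qquad\text{and}\qquad L_r+M'(\alpha)=M'.\]
By the second relation, $V_n\to V/I_\alpha$ is surjective for $n\ge r$.

Now let $f\in L_{r-1}$ have its class in $I_\alpha$. Then $f\in M'(\alpha)+xM'=M'(\alpha)+xL_r$, so $f-xg\in M'(\alpha)$ for some $g\in L_r$. The element $x^{r-1}(f-xg)$ lies in $M(\alpha+(r-1)\omega)\subseteq x^rM'$. Therefore $f\in xM'$. Thus $V_n\to V/I_\alpha$ is injective for $n<r$.
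\end{proof}

\subsection{Uniform curves}

For the rest of the paper $v(x)=\e$, $S=v(\OO)$ and $S'=v(\BB)$, and Setting \ref{set} is applied to the pair $(\OO,\BB)$. Then $L_1=\m/x$ and $V_0=K$. Moreover $V$ is a $K$-algebra generated by $V_1$, and $V_1V_n\subseteq V_{n+1}$. The second assertion below is a bound on the micro-invariants of the kind obtained by Elias \cite{El}. We give a direct proof.

\begin{lemma}\label{growth}
For $n\ge0$ we have $H_\alpha(n)\ge\min\{n+1,\lambda'(\alpha)\}$. Moreover $V_{N-\nu+1}=V$.
\end{lemma}

\begin{proof}
A subspace of $V$ which contains $1$ and is stable under multiplication by $V_1$ is all of $V$. So the spaces $V_n+I_\alpha$, $n\ge-1$, increase strictly until they reach $V$. This is the first assertion.

Let $r=a_{N-1}$ and $2\le n\le r$. Since $V_{n-1}\ne V$, there are $y\in\m$ and $f\in J_{n-1}\subseteq\m$ such that the class of $yf/x^n$ is not in $V_{n-1}$. Then $yf\in\m^2\cap J_n$. If $yf=g+xh$ with $g\in J_{n+1}$ and $h\in\OO$, then $h\in J_{n-1}$, and $yf/x^n$ has the same class as $h/x^{n-1}$. This is excluded, so $yf\notin J_{n+1}+x\OO$.

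Hence the ideals $(\m^2\cap J_n)+x\OO$, for $2\le n\le r+1$, decrease strictly. It follows that $r-1\le\len\,(\m^2+x\OO)/x\OO=N-\nu$.
\end{proof}

We shall use the following observation twice.
\begin{itemize}
\item[$(**)$] If $V=K[z]$ and each $V_n$ is spanned by $1,z,\dots,z^{H(n)-1}$, then the curve is uniform.
\end{itemize}
Indeed, a quotient algebra of $K[z]$ of dimension $j$ has basis $1,z,\dots,z^{j-1}$.

\begin{cor}\label{classes}
The curve is uniform, and so satisfies (\ref{space}), in the following cases:
\begin{enumerate}
\item $\nu\le2$, with $a_j=j$;
\item $\nu=N$, with $(a_j)=(0,1,\dots,1)$;
\item $\OO$ is Gorenstein and $\nu=N-1$, with $(a_j)=(0,1,\dots,1,2)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write $\m=(x,y)$, and let $z$ be the class of $y/x$. The tangent cone is a hypersurface, so $J_n=\m^n$ by Remark \ref{geom}. Thus $V_n$ is spanned by $1,\dots,z^n$, and $(**)$ applies.

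(2) Here $V_0=K$, and $V_1=V$ by Lemma \ref{growth}.

(3) Lemma \ref{growth} gives $V_2=V$, so $x^2\BB\subseteq\OO$ by Nakayama's lemma. If $V_1=V$, then likewise $\m=x\BB$, so that $\m^2=x\m$ and $\nu=N$. Hence $H(1)\le N-1$, and $\len\BB/\OO=2N-1-H(1)\ge N$. By Gorenstein duality,
\[2N\le2\len\BB/\OO=\len\BB/(\OO:\BB)\le\len\BB/x^2\BB=2N.\]
So $V_1$ is a hyperplane of $V$, and $\OO:\BB=x^2\BB$.

If an ideal $J/x\BB$ of $V$ lies in $V_1$, then $xJ\subseteq\m+x^2\BB\subseteq\OO$. Hence $xJ\subseteq\OO:\BB$, that is, $J=x\BB$. Therefore $V_1\to V/I$ is surjective for every nonzero ideal $I$, and the curve is uniform.
\end{proof}

Case (1) is the theorem of \cite{DDGMM}, now also in mixed characteristic. The next result extends the blow-down construction of \cite[Proposition 4.12]{DDGMM}. The interpolation argument in its second part is classical; compare \cite{CM}.

\begin{prop}\label{down}
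Let $K$ be algebraically closed, and let $\BB$ be a reduced $K[[x]]$-algebra with basis $1,z,\dots,z^{N-1}$, where $N\ge2$. For instance, $\BB$ may be the blow-up of any singular plane algebroid curve.
\begin{enumerate}
\item Let $b_0=0$ and $1=b_1\le\dots\le b_{N-1}$ be integers with $b_{i+j}\le b_i+b_j$ for $i+j<N$. Then $\OO=\bigoplus_jK[[x]]\,x^{b_j}z^j$ is a uniform curve with blow-up $\BB$, and $a_j=b_j$.
\item Let $K$ have characteristic zero, let $r\ge1$, and let $y_1,\dots,y_r\in\BB$ have general classes in $\BB/x\BB$. Then $\OO=K[[x,xy_1,\dots,xy_r]]$ is a uniform curve with blow-up $\BB$, and $a_j=\min\{n\ge0:\binom{n+r}r>j\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $i+j\ge N$, then $b_i+b_j\ge b_i+b_{N-1-i}\ge b_{N-1}$, and $x^{b_{N-1}}\BB\subseteq\OO$. Together with the hypothesis, this shows that $\OO$ is a ring. It is local with $\m=\OO\cap x\BB$, and its blow-up is $\BB$ because $xz\in\m$. The space $V_n$ is spanned by the $z^j$ with $b_j\le n$, so $(**)$ applies.

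(2) The algebra $V=\BB/x\BB$ has finitely many ideals $I$. For each $I$ and each $0\le n\le N$, we require that evaluation at $(y_1,\dots,y_r)$ has maximal rank as a map from the polynomials of degree at most $n$ to $V/I$. This is an open condition, and we check that it is nonempty.

The monomials of degree at most $n$ in $Y,Y^{n+1},\dots,Y^{(n+1)^{r-1}}$ are distinct, so they span a subspace $U\subseteq K[Y]$ of dimension $\binom{n+r}r$. There are integers $k_i$ such that $V/I\cong K[Y]/\prod_i(Y-c_i)^{k_i}$ for any distinct $c_i\in K$. For a finite-dimensional space $U'$ of polynomials, vanishing to order $k$ at a point where its Wronskian is nonzero imposes $\min\{k,\dim U'\}$ conditions. Choosing the $c_i$ one after another, we therefore make $U\to V/I$ of maximal rank.

So general $y_i$ satisfy all the conditions. The case $I=0$, $n=N$ shows that they generate $V$. Hence maximal rank holds for all $n$, and $\OO[\m/x]=\BB$ by Nakayama's lemma. The image of $\m^n/x^n$ in $V$ has dimension $\min\{\binom{n+r}r,N\}$. This number is also an upper bound for $\dim\m^n/\m^{n+1}$, because $\len\m^n/x\m^n=N$. Thus $\m^n\cap J_{n+1}=\m^{n+1}$, and $J_n=\m^n$ by induction. So $V_n$ is the image of the polynomials of degree at most $n$, and the rank conditions give uniformity.
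\end{proof}

For example, in (2) with $N=7$ and $r=2$, the shifts $0,1,\dots,6$ of a plane curve are replaced by $0,1,1,2,2,2,3$. In (1), the choice $x=t^4$, $z=t$, $(b_j)=(0,1,2,2)$ gives $K[[t^4,t^5,t^{11}]]$. So the tangent cone of a uniform curve need not be Cohen--Macaulay.

\begin{oss}
We have $S=A+\N\e$ and $S'=A'+\N\e$. So, for a uniform curve with known $\e$ and micro-invariants, each of $S$ and $S'$ can be computed from the other. If an algebroid curve is uniform at all its infinitely near points, then $S$ is determined by the multiplicity tree with the micro-invariants attached to its vertices.
\end{oss}

\subsection{Bounds for arbitrary curves}

For subsets of $\Z^d$, write $\Omega\preceq\Omega'$ if every element of $\Omega$ is $\le$ some element of $\Omega'$.

\begin{theorem}\label{all}
Let $\OO$ be any curve, and put $\kappa_j=\min\{j,N-\nu+1\}$.
\begin{enumerate}
\item For $1\le j<N$,
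\[A'_j+\e\ \preceq\ A_j\ \preceq\ A'_j+\kappa_j\e\ \subseteq\ S.\]
\item For every $\e\gg0$ and every $\nu$ with $2\le\nu\le|\e|$, some curve with these invariants has $A_j=A'_j+\kappa_j\e$ for all $j$.
\item Formula (\ref{plane}) holds if and only if $\nu\le2$. If $\nu\ge3$, then $A'_{N-1}+(N-1)\e$ is disjoint from $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{levels}, the relations $\preceq$ amount to $D'_j+\e\subseteq D_j\subseteq D'_j+\kappa_j\e$. The upper bound of Proposition \ref{ineq} for $n=1$ is $\lambda(\alpha+\e)\le\max\{1,\lambda'(\alpha)\}$, which gives the first inclusion. By Lemma \ref{growth},
\begin{equation}\label{kappa}
H_\alpha(\kappa_j)\ge\min\{j+1,\lambda'(\alpha)\}\qquad\text{for all }\alpha.
\end{equation}
By the lower bound of Proposition \ref{ineq}, $\lambda'(\alpha)>j$ therefore implies $\lambda(\alpha+\kappa_j\e)>j$. This is the second inclusion.

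Let $\alpha\in A'_j$, and let $g\in\BB$ have value $\alpha$. For each $i$ we have $\lambda'(\alpha+u_i)\le j+1$. So (\ref{kappa}) and Nakayama's lemma give $\BB=L_{\kappa_j}+\BB(\alpha+u_i)$. Decomposing $g$ accordingly, we find $f\in L_{\kappa_j}$ with $v(f)\ge\alpha$ and $v_i(f)=\alpha_i$. By (\ref{step}) and (\ref{member}), $\alpha\in v(L_{\kappa_j})\subseteq S-\kappa_j\e$.

(2) Take $\BB=\prod_iK[[t_i]]$, $x=(t_i^{e_i})_i$ and $z=(c_i+t_i)_i$, with $K$ algebraically closed and the $c_i\in K$ distinct. Then $1,z,\dots,z^{N-1}$ is a $K[[x]]$-basis of $\BB$. Apply Proposition \ref{down}(1) with $b_j=\min\{j,r\}$, where $r=N-\nu+1$. Since $x^{r+1}\BB\subseteq x\OO$, the elements $x^jz^j$ with $2\le j\le r$ form a basis of $(\m^2+x\OO)/x\OO$. So the embedding dimension is $N-(r-1)=\nu$.

(3) If $\nu\le2$, use Corollary \ref{classes}. If $\nu\ge3$, then $\kappa_{N-1}\le N-2$, and (1) gives $A'_{N-1}+(N-1)\e\subseteq\e+S$.
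\end{proof}

\section{Arbitrary shifts and colengths of subcurves}

A curve that is not uniform may still have its levels shifted, by integers other than the micro-invariants. We now decide when this happens.

\begin{setting}
Let $\OO$ be algebroid, of any characteristic, with $\overline\OO=\prod_iK[[t_i]]$. Let $q$ be the least common multiple of the $e_i$, and let $W=K[[s]]$ with $s^q=x$. The ring
\[Q\otimes_{K[[x]]}W=\bigoplus_{0\le h<q}s^hQ\]
is graded by $\Z/q\Z$. In its $i$-th factor $K((t_i))\otimes W$, put $\tau_i=t_is^{-q/e_i}$ and $\Lambda_i=\bigoplus_{0\le r<e_i}W\tau_i^r$. Fix any $W$-basis $(\varepsilon_\sigma)_{\sigma\in\Sigma_i}$ of $\Lambda_i$, and let $\Sigma$ be the disjoint union of the $\Sigma_i$. This identifies $\bigoplus_i\Lambda_i$ with $W^\Sigma$.

For a fractional ideal $M\subseteq\overline\OO$, the module $\widetilde M=WM$ has finite colength in $W^\Sigma$. The \emph{type} of $T\subseteq\Sigma$ is $k(T)=(\#(T\cap\Sigma_i))_i$. For $0\le k\le\e$ and $\xi\in\Z^d$ define
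\[\delta_M(T)=\dim_KW^T/\pr_T\widetilde M,\qquad\Delta_M(k)=\min_{k(T)=k}\delta_M(T),\]
\[\Phi_M(\xi)=\max_{0\le k\le\e}\{k\cdot\xi-\Delta_M(k)\}.\]
Finally put $\alpha(\xi)=(\lceil e_i\xi_i/q\rceil)_i$. Every element of $\Z^d$ has this form.
\end{setting}

\begin{theorem}\label{table}
\begin{enumerate}
\item For all $\xi$ and $k$,
\[\lambda_M(\alpha(\xi))=\Phi_M(\xi)-\Phi_M(\xi-\one),\qquad\Delta_M(k)=\max_{\xi\in\Z^d}\{k\cdot\xi-\Phi_M(\xi)\}.\]
Thus, given $\e$, the set $v(M)$ and the finite table $\Delta_M$ determine each other.
\item Let $b_0,\dots,b_{N-1}\in\Z$. Then $A_j=A'_j+b_j\e$ for all $j$ if and only if
\[\Delta_\OO(k)=\Delta_\BB(k)+q\,(b_0+\dots+b_{|k|-1})\qquad\text{for all }0\le k\le\e.\]
\end{enumerate}
\end{theorem}

The second formula in (1) is an instance of discrete Legendre duality for valuated matroids \cite{DW,Mu}. We derive it from Rado's theorem \cite{Ra}: given a finite family of finite sets of vectors, one can choose a vector from each member so that the choices are linearly independent, provided any $p$ members together span a space of dimension at least $p$.

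\begin{proof}
(1) We omit the subscript $M$. Let $\Lambda(\xi)=\bigoplus_is^{\xi_i}\Lambda_i$, with its standard basis $s^{\xi_i}\varepsilon_\sigma$, $\sigma\in\Sigma_i$. There are a basis $(w_j)$ of $\Lambda(\xi)$ and integers $\mu_0(\xi)\ge\dots\ge\mu_{N-1}(\xi)$ such that $(s^{-\mu_j(\xi)}w_j)$ is a basis of $\widetilde M$. Clearly $\mu_j(\xi+\one)=\mu_j(\xi)+1$.

Write a basis of $\widetilde M$ as the columns of a matrix in the standard basis. The least order of a minor with row set $T$ is $\delta(T)-k(T)\cdot\xi$. By the theory of elementary divisors,
\begin{equation}\label{minors}
\mu_0(\xi)+\dots+\mu_{j-1}(\xi)=\max_{|k|=j}\{k\cdot\xi-\Delta(k)\}.
\end{equation}
Taking the maximum over $j$ gives
\begin{equation}\label{Phi}
\Phi(\xi)=\sum_j\max\{\mu_j(\xi),0\}=\dim_K\,(\widetilde M+\Lambda(\xi))/\Lambda(\xi).
\end{equation}

The module $\Lambda(\xi)$ is graded, since it has a basis of homogeneous elements. Expanding in the $K((x))$-bases $1,t_i,\dots,t_i^{e_i-1}$ shows that $\Lambda(\xi)\cap Q=\{f:v(f)\ge\alpha(\xi)\}$. Since $\widetilde M/s\widetilde M=M/xM$ is concentrated in degree zero, we get
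\begin{equation}\label{count}
\lambda(\alpha(\xi))=\dim_K\frac{\widetilde M}{s\widetilde M+(\widetilde M\cap\Lambda(\xi))}=\#\{j:\mu_j(\xi)>0\}.
\end{equation}
With (\ref{Phi}), this proves the first formula.

Now fix $k$. The integers $k\cdot\xi-\Phi(\xi)$ are at most $\Delta(k)$, so we may choose $\xi$ to maximize them. Put $P=\widetilde M+\Lambda(\xi)$. For $J\subseteq\{1,\dots,d\}$, let $\one_J=\sum_{i\in J}u_i$ and $\Lambda_J=\bigoplus_{i\in J}s^{\xi_i}\Lambda_i$. Let $U$ and $U_J$ be the images of $\widetilde M$ and $\Lambda_J$ in the $N$-dimensional space $P/sP$. We have
\[\widetilde M+\Lambda(\xi-\one_J)=P+s^{-1}\Lambda_J,\qquad\widetilde M+\Lambda(\xi+\one-\one_J)=sP+\widetilde M+\Lambda_J.\]
So (\ref{Phi}) gives
\begin{align*}
\Phi(\xi-\one_J)&=\Phi(\xi)+\dim U_J-\e\cdot\one_J,\\
\Phi(\xi+\one-\one_J)&=\Phi(\xi)+\dim(U+U_J)-\e\cdot\one_J.
\end{align*}
By the choice of $\xi$, it follows that
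\[\dim U_J\ge(\e-k)\cdot\one_J,\qquad\dim(U+U_J)\ge(\e-k)\cdot\one_J+|k|.\]

These are Rado's conditions in $P/sP$ for the family made of $|k|$ copies of a basis of $\widetilde M$ and, for each $i$, $e_i-k_i$ copies of $\{s^{\xi_i}\varepsilon_\sigma:\sigma\in\Sigma_i\}$. Hence $P$ has a basis consisting of $|k|$ basis vectors of $\widetilde M$ and the standard vectors indexed by $\Sigma\setminus T$, for some $T$ of type $k$. Its determinant in the standard basis has order $-\Phi(\xi)$, and up to sign it is a minor with row set $T$. Therefore $-\Phi(\xi)\ge\Delta(k)-k\cdot\xi$, which proves the second formula.

Since $\Phi(\xi)=0$ for $\xi\le0$, the function $\lambda$ determines $\Phi$, and hence $\Delta$. Conversely $\Delta$ determines $\lambda$, and hence $v(M)$ by (\ref{sum}) and (\ref{member}).

(2) Let $\mu_j$ and $\mu'_j$ refer to $\OO$ and $\BB$. By (\ref{count}), $\alpha(\xi)\in D_j$ if and only if $\mu_j(\xi)\le0$. Similarly, $\alpha(\xi)\in D'_j+b_j\e$ if and only if $\mu'_j(\xi)\le qb_j$. We may add any multiple of $\one$ to $\xi$. So, by Proposition \ref{shift}(1), the condition on the levels is equivalent to $\mu_j=\mu'_j-qb_j$ for all $j$.

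By (\ref{minors}), this follows from the condition on the tables. Conversely, (\ref{minors}) and part (1) give
\[\Delta_\OO(k)=\max_\xi\{k\cdot\xi-\mu_0(\xi)-\dots-\mu_{|k|-1}(\xi)\},\]
and likewise for $\BB$. This yields the other implication.
\end{proof}

Suppose that the characteristic does not divide $q$. Then we can choose the $t_i$ with $x=(t_i^{e_i})_i$, so that $\tau_i^{e_i}=1$ and $\Lambda_i\cong W^{e_i}$ as a ring. Take its primitive idempotents as the basis $(\varepsilon_\sigma)$. The substitution $x=s^q$ splits the curve into $N$ smooth branches, and for $T\neq\emptyset$ the ring $\OO_T=\pr_T\widetilde\OO$ is the local ring of the union of those indexed by $T$. Let $\rho(T)$ be the first Hilbert coefficient of the ideal $\m\OO_T$. It is defined by
\[\dim_K\OO_T/\m^n\OO_T=nq\,\#T-\rho(T)\qquad\text{for large }n,\]
and we put $\rho(\emptyset)=0$.

\begin{cor}\label{tame}
If the characteristic does not divide $q$, then $\delta_\OO(T)=\delta_\BB(T)+\rho(T)$. Thus the levels of $A$ are computed by Theorem \ref{table}(1) from
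\[\Phi_\OO(\xi)=\max_{T\subseteq\Sigma}\{k(T)\cdot\xi-\delta_\BB(T)-\rho(T)\}.\]
If the branches of $\OO$ are smooth, in any characteristic, then any two of $S$, $S'$ and the family $(\rho(T))_T$ determine the third. In this case there are integers $b_j$ with $A_j=A'_j+b_j\e$ for all $j$ if and only if $\rho(T)$ depends only on $\#T$.
\end{cor}

\begin{proof}
Put $\BB_T=\pr_T\widetilde\BB$. For large $n$ we have $\m^n\OO_T=x^n\BB_T$, so $\rho(T)=\dim_K\BB_T/\OO_T$. For smooth branches $q=1$, and each type belongs to exactly one $T$. The assertions now follow from Theorem \ref{table}.
\end{proof}

In the two examples below, $c=(c_1,\dots,c_4)\in K^4$ has distinct entries and $x=t$.

\begin{ex}
Consider the four branches $(t,c_it^3,c_i^3t^7)$. Over $K[[t]]$, the ring $\OO$ has basis $1,ct^3,c^2t^6,c^3t^7$, and $\BB$ has basis $1,ct^2,c^2t^4,c^3t^6$. The first $\#T$ elements of these lists give bases of $\OO_T$ and $\BB_T$. So $\rho(T)=0,1,3,4$ for $\#T=1,2,3,4$, and the levels are shifted by $0,1,2,1$. The micro-invariants are $0,1,1,2$, so the curve is not uniform.
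\end{ex}

\begin{ex}\label{no}
For $\eta\in\{0,1\}$, let $C_\eta$ be the union of the four branches $(t,c_it,\eta c_i^3t^2)$ and the line $(t,0,t)$. Both curves have blow-up $K[[t]]^5$. They have the same five tangent directions, which form a set $X\subseteq\mathbb P^2$ with Hilbert function $1,3,4,5,5,\dots$. The curve $C_0$ is the cone over $X$.

Let $T$ index the first four branches. The ring $\OO_T$ has basis $1,ct,c^2t^2,c^3t^3$ for $\eta=0$, and $1,ct,c^2t^2,c^3t^2$ for $\eta=1$. So $\delta_\OO(T)$ is $6$ for $C_0$ and $5$ for $C_1$. By Theorem \ref{table}(1), the two value semigroups differ.

For $\eta=1$ the ring $\OO_T$ has embedding dimension three, so this subcurve meets the line with multiplicity at least two. Hence $\dim_K\BB/\OO\ge5+2$. On the other hand, $\gr_\m\OO$ maps onto the homogeneous coordinate ring of $X$, so
\[\dim_K\BB/\OO=\sum_{n\ge0}(5-\dim_K\m^n/\m^{n+1})\le4+2+1.\]
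Thus equality holds, and the tangent cone of $C_1$ is $C_0$. The two curves have the same blow-up and the same reduced tangent cone, but different value semigroups.
\end{ex}

\begin{thebibliography}{99}\small
\bibitem{Ap} R. Ap\'ery, Sur les branches superlin\'eaires des courbes alg\'ebriques, \emph{C. R. Acad. Sci. Paris} 222 (1946), 1198--1200.
\bibitem{BDF} V. Barucci, M. D'Anna, R. Fr\"oberg, Analytically unramified one-dimensional semilocal rings and their value semigroups, \emph{J. Pure Appl. Algebra} 147 (2000), 215--254.
\bibitem{BDF2} V. Barucci, M. D'Anna, R. Fr\"oberg, The Ap\'ery algorithm for a plane singularity with two branches, \emph{Beitr\"age Algebra Geom.} 46 (2005), 1--18.
\bibitem{BF} V. Barucci, R. Fr\"oberg, Associated graded rings of one-dimensional analytically irreducible rings, \emph{J. Algebra} 304 (2006), 349--358.
\bibitem{CM} C. Ciliberto, R. Miranda, Interpolation on curvilinear schemes, \emph{J. Algebra} 203 (1998), 677--678.
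\bibitem{CZ} T. Cortadellas, S. Zarzuela, Ap\'ery and micro-invariants of a one-dimensional Cohen--Macaulay local ring and invariants of its tangent cone, arXiv:0912.4651.
\bibitem{DA} M. D'Anna, The canonical module of a one-dimensional reduced local ring, \emph{Comm. Algebra} 25 (1997), 2939--2965.
\bibitem{DDGMM} M. D'Anna, F. Delgado, L. Guerrieri, N. Maugeri, V. Micale, The value semigroup of a plane curve singularity with several branches, arXiv:2410.00793.
\bibitem{DGM} M. D'Anna, L. Guerrieri, V. Micale, The Ap\'ery set of a good semigroup, arXiv:1812.02064.
\bibitem{De} F. Delgado, Completely symmetric good semigroups and Poincar\'e series, arXiv:2611.38996.
\bibitem{DW} A. Dress, W. Wenzel, Valuated matroids, \emph{Adv. Math.} 93 (1992), 214--250.
\bibitem{El} J. Elias, On the deep structure of the blowing-up of curve singularities, \emph{Math. Proc. Cambridge Philos. Soc.} 131 (2001), 227--240.
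\bibitem{GKR} A. V. Geramita, M. Kreuzer, L. Robbiano, Cayley--Bacharach schemes and their canonical modules, \emph{Trans. Amer. Math. Soc.} 339 (1993), 163--189.
\bibitem{GMM} L. Guerrieri, N. Maugeri, V. Micale, Partition of complement of good ideals and Ap\'ery sets, arXiv:2005.12354.
\bibitem{GMM2} L. Guerrieri, N. Maugeri, V. Micale, Properties and applications of the Ap\'ery set of good semigroups in $\N^d$, arXiv:2204.04882.
\bibitem{Ha} J. Harris, The genus of space curves, \emph{Math. Ann.} 249 (1980), 191--204.
\bibitem{KST} P. Korell, M. Schulze, L. Tozzo, Duality on value semigroups, arXiv:1510.04072.
\bibitem{Mu} K. Murota, \emph{Discrete Convex Analysis}, SIAM, Philadelphia, 2003.
\bibitem{Or} F. Orecchia, Points in generic position and conductors of curves with ordinary singularities, \emph{J. London Math. Soc.} (2) 24 (1981), 85--96.
\bibitem{Ra} R. Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} 13 (1942), 83--89.
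\end{thebibliography}

\end{document}
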